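\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Ls}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\cqd}{\hfill$\Box$\smallskip}

\begin{document}

\title{On the cohomology of nest subalgebras\\ of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the bounded Hochschild cohomology groups $H^n(\A,\A)$,
$n\ge1$, vanish for every nest subalgebra $\A$ of every von Neumann
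algebra. This extends both Lance's theorem on nest algebras and the
recent solution of the Kadison--Ringrose problem. The latter is used in
the proof.
\end{abstract}

\section{Introduction}

Let $\Ls$ be a \emph{nest} in a von Neumann algebra $\M$, that is, a
totally ordered set of projections of $\M$ containing $0$ and $1$. The
associated \emph{nest subalgebra} of $\M$ is
\[
 \A=\{x\in\M\ :\ (1-p)xp=0\ \text{ for all }p\in\Ls\}.
\]
These algebras were studied systematically by Gilfeather and Larson
\cite{GL}. For $\M=B(H)$ they are the usual nest algebras, and for
$\Ls=\{0,1\}$ one gets $\M$ itself.

Given a Banach algebra $\B$ and a Banach $\B$-bimodule $X$, let
$C^n(\B,X)$ be the space of bounded $n$-linear maps from $\B^n$ to $X$,
with $C^0(\B,X)=X$. The groups $H^n(\B,X)$ are the cohomology groups for
the coboundary
\begin{align*}
 \delta\f(x_1,\dots,x_{n+1})={}&x_1\f(x_2,\dots,x_{n+1})
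 +\sum_{i=1}^n(-1)^i\f(x_1,\dots,x_ix_{i+1},\dots,x_{n+1})\\
 &+(-1)^{n+1}\f(x_1,\dots,x_n)x_{n+1}.
\end{align*}

The groups $H^n(\A,\A)$ are known in the two extreme cases above. For
$\M=B(H)$, Christensen \cite{Ch} proved that they vanish in degree one,
and Lance \cite{La} that they vanish in all positive degrees. See
\cite{GHL} for tensor products of nest algebras. For $\A=\M$, degree one
is the theorem of Kadison \cite{Ka} and Sakai \cite{Sa}, and the
vanishing in higher degrees is the problem of Kadison and Ringrose
\cite{KR}. It was settled long ago for algebras with no summand of type
II$_1$ and for injective algebras (see \cite{SS}). The general case was
obtained in a preprint of OpenAI \cite{OA} in September 2026.

Between these extremes, derivations were studied by Du and Zhang
\cite{DZ}. To our knowledge, the following common extension of the two
problems has remained open in degrees $n\ge2$.

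\smallskip\noindent{\bf Question.} {\em Is $H^n(\A,\A)=0$ for every nest
subalgebra $\A$ of every von Neumann algebra and every $n\ge1$?}

\smallskip\noindent Neither of the two known results applies directly.
Lance's argument uses the rank one operators in $\A$. To use the
selfadjoint theorem, one needs a cocycle defined on a large von Neumann
algebra, whereas $\A\cap\A^*$ is abelian as soon as $\Ls$ generates a
maximal abelian subalgebra of $\M$. We show that the answer is
nevertheless positive, with no restriction on $\M$ or $\Ls$.

\begin{thm}\label{main}
Let $\A$ be a nest subalgebra of a von Neumann algebra $\M$, and let $X$
be a $\sigma$-weakly closed $\A$-bimodule with $\A\subset X\subset\M$.
Then $H^n(\A,X)=0$ for all $n\ge1$. In particular, $H^n(\A,\A)=0$ for all
$n\ge1$.
\end{thm}

Johnson \cite{J2} and Raeburn and Taylor \cite{RT} proved that any Banach
algebra $\A$ with $H^2(\A,\A)=H^3(\A,\A)=0$ has the stability property in
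the next statement.

\begin{cor}
Let $\A$ be a nest subalgebra and $\e>0$. There is $\eta>0$ such that,
for every associative bilinear product $\circ$ on $\A$ with
$\|x\circ y-xy\|\le\eta\|x\|\|y\|$, there is a linear bijection $S$ of
$\A$ with $\|S-{\rm id}\|<\e$ and $S(x\circ y)=S(x)S(y)$.
\end{cor}

\noindent{\bf Remark.} We use only the statement of the main theorem of
\cite{OA}. If $\M$ is injective or has no summand of type II, the
classical results in \cite{SS} suffice instead. In general the dependence
cannot be avoided: section 4 shows, without \cite{OA}, that
$H^n(\A,\A)\cong H^n(\M,\M)$ for every nest in a finite algebra $\M$.

\smallskip

The proof of Theorem \ref{main} goes as follows. Given a finite
projection $r$ (or a $\sigma$-finite one in the type III case), we cut
the nest into $n+2$ consecutive pieces, each of size at least a fixed
fraction of $r$. The corners of $\M$ between different pieces lie in
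$\A$. A combinatorial construction turns the values of an $n$-cocycle on
these corners into a cocycle on a von Neumann algebra containing
$r\M r$. Since the number of pieces depends only on $n$, so do all the
constants, and we can let $r$ increase to $1$. Section 2 collects the
cohomological and combinatorial tools, and section 3 carries out this
plan. Section 4 treats arbitrary coefficients and several nests.

\section{Cohomological tools}

We begin with the selfadjoint result.

\begin{thm}[\cite{Ka,Sa} for $n=1$, \cite{OA} for $n\ge2$]\label{KR}
For every von Neumann algebra $\N$ and every $n\ge1$, we have
$H^n(\N,\N)=0$.
\end{thm}

This is automatically uniform in $\N$: there is a constant $K_n$ such
that every cocycle $\f\in C^n(\N,\N)$ can be written as
\begin{equation}\label{unif}
 \f=\delta\theta\quad\text{with}\quad\|\theta\|\le K_n\|\f\|.
\end{equation}
Otherwise, choose cocycles $\f_j$ of norm one on algebras $\N_j$, with no
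primitive of norm at most $j$. Their direct sum is a cocycle on
$\prod_j\N_j$, so it has a primitive $\theta$. Restricting $\theta$ to
$\N_j$ and taking the $j$-th coordinate gives a primitive of $\f_j$ of
norm at most $\|\theta\|$, a contradiction.

Next let $\B$ be a unital Banach algebra, $\Cc\subset\B$ a commutative
$C^*$-algebra with the same unit, and $X$ a unital Banach $\B$-bimodule.
A cochain $\f$ is \emph{$\Cc$-modular} if, for all $c\in\Cc$,
\begin{gather*}
 c\f(x_1,\dots)=\f(cx_1,\dots),\qquad \f(\dots,x_nc)=\f(\dots,x_n)c,\\
 \f(\dots,x_ic,x_{i+1},\dots)=\f(\dots,x_i,cx_{i+1},\dots).
\end{gather*}
In degree zero this means that $\f$ commutes with $\Cc$. The modular
cochains form a subcomplex. We will use the classical \emph{averaging
theorem}: if $X$ is a dual module or $\Cc$ is finite dimensional, then
the inclusion of this subcomplex induces isomorphisms in cohomology. See
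\cite{JKR,SS}, and \cite{Ly} for general Banach algebras.

The following is a one-sided form of a result of Johnson \cite{J1}.

\begin{lem}\label{ideal}
Let $\A$ be a closed subalgebra of a von Neumann algebra $\M$. Let $\I$
be a closed two-sided ideal of $\A$ with a bounded right approximate
identity, such that $\I x=0$ implies $x=0$ for $x\in\M$. Then every
cocycle $\f\in C^n(\A,\M)$ vanishing on $\I^n$ is a coboundary.
\end{lem}

\pf Let $(g_\lambda)$ be the approximate identity. Suppose that $\f$
vanishes whenever its first $k$ arguments are in $\I$, where
$2\le k\le n$. Taking $\sigma$-weak limits along a cofinal ultrafilter,
put
\[
 \psi(x_1,\dots,x_{n-1})
 =\lim_\lambda\f(x_1,\dots,x_{k-2},g_\lambda,x_{k-1},\dots,x_{n-1}).
\]
Let $x_1,\dots,x_{k-1}\in\I$ and $x_k,\dots,x_n\in\A$, and expand
\[
 \delta\f(x_1,\dots,x_{k-1},g_\lambda,x_k,\dots,x_n)=0.
\]
The first $k-1$ terms converge to the first $k-1$ terms of
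$\delta\psi(x_1,\dots,x_n)$. The next one converges to
$(-1)^{k-1}\f(x_1,\dots,x_n)$. All remaining terms of both expansions
vanish by the assumption on $\f$. Hence $\f+(-1)^{k-1}\delta\psi$
vanishes whenever its first $k-1$ arguments are in $\I$.

Starting from $k=n$, we reach a cohomologous cocycle $\f'$ which vanishes
whenever its first argument is in $\I$. For $b\in\I$ we then have
$b\f'(x_1,\dots,x_n)=\delta\f'(b,x_1,\dots,x_n)=0$. So $\f'=0$. \cqd

We now describe the combinatorial part. The idea of attaching strictly
increasing labels to the vertices of a simplex goes back to Segal
\cite{Se}. Here only finitely many labels will be available.

Fix $n\ge1$ and put $s=n+2$. For $k\ge0$ let
$Q_k=\{1,\dots,s\}\times\{0,\dots,k\}$. For a nondecreasing sequence
$h=(h_0,\dots,h_k)$ in $\{1,\dots,s\}$, let $P_h$ be the union of $Q_k$
and $k+1$ new points $v_0,\dots,v_k$. We say that $(t,j)\in Q_k$ has
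\emph{level} $t$ and \emph{position} $j$, and that $v_j$ has level $h_j$
and position $j$. Define $y<y'$ if one of the following holds:
\begin{enumerate}[(i)]
\item the level of $y$ is strictly smaller than that of $y'$, and the
position of $y$ is at most that of $y'$;
\item $y=v_i$ and $y'=v_j$ with $i<j$.
\end{enumerate}
In both cases level and position are nondecreasing, so this is a partial
order. For a finite ordered set $P$, let $C_l(P)$ be the complex vector
space spanned by the simplices $[y_0,\dots,y_l]$ with $y_0<\dots<y_l$,
and let $\partial$ be the simplicial boundary.

\begin{lem}\label{acyclic}
The reduced homology of $Q_k$ and of $P_h$ vanishes in all degrees
$\le n$.
\end{lem}

\pf Call a finite ordered set \emph{$d$-good} if its reduced homology
vanishes in degrees $\le d-2$. Every ordered set, even the empty one, is
$0$-good. The link of a point $y$ is the set of other points comparable
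with $y$. We use two standard facts.
\begin{enumerate}[(a)]
\item If $P\setminus\{y\}$ is $d$-good and the link of $y$ is
$(d-1)$-good, then $P$ is $d$-good (Mayer--Vietoris).
\item If the set of points below $y$ is $d$-good and the set of points
above $y$ is $d'$-good, then the link of $y$ is $(d+d')$-good (the
K\"unneth formula for joins).
\end{enumerate}
Let $S$ be a set of levels, $J$ a nonempty interval of positions, and $V$
a set of points $v_j$ with $j\in J$. We claim that $(S\times J)\cup V$ is
$|S|$-good. Since $s-2=n$, this will prove the lemma.

First let $V=\emptyset$ and use induction on $|S|$, the case
$S=\emptyset$ being trivial. Put $t=\min S$ and $S'=S\setminus\{t\}$. The
set $\{(t,\min J)\}\cup(S'\times J)$ has a least element, so it is
acyclic. Add the other points $(t,j)$ one at a time. The link of $(t,j)$
is $S'\times\{i\in J:i\ge j\}$, which is $(|S|-1)$-good. So (a) applies.

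Now use induction on $|V|$. Let $v_j$ be the last point of $V$. The sets
of points below and above $v_j$ are
\[
 \big(\{t\in S:t<h_j\}\times\{i\in J:i\le j\}\big)\cup(V\setminus\{v_j\})
 \quad\text{and}\quad
 \{t\in S:t>h_j\}\times\{i\in J:i\ge j\}.
\]
By the induction hypothesis and (b), the link of $v_j$ is
$(|S|-1)$-good. We conclude by (a). \cqd

Let $h^{(i)}$ be the sequence $h$ with $h_i$ deleted. The increasing map
$\{0,\dots,k-1\}\to\{0,\dots,k\}$ which omits $i$ acts on positions. It
induces order embeddings $Q_{k-1}\to Q_k$ and $P_{h^{(i)}}\to P_h$, both
denoted by $\sigma_i$. The next lemma is an instance of the method of
acyclic models \cite{EM}.

\begin{lem}\label{chains}
There are chains $\gamma_k\in C_k(Q_k)$ for $0\le k\le n+1$, and
$\beta_h\in C_{k+1}(P_h)$ for all nondecreasing $h=(h_0,\dots,h_k)$ with
$0\le k\le n$, such that $\gamma_0$ is a vertex and
\begin{align}
 \partial\gamma_k&=\sum_{i=0}^k(-1)^i\sigma_i\gamma_{k-1}\qquad(k\ge1),
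 \label{gamma}\\
 \partial\beta_h&=[v_0,\dots,v_k]-\gamma_k
 -\sum_{i=0}^k(-1)^i\sigma_i\beta_{h^{(i)}}.\label{beta}
\end{align}
The last sum is omitted when $k=0$.
\end{lem}

\pf Choose any vertex $\gamma_0$ and proceed by induction on $k$. The
relations $\sigma_j\sigma_i=\sigma_i\sigma_{j-1}$ for $i<j$, together
with the identities for $k-1$, show that the right hand sides of
\eqref{gamma} and \eqref{beta} are reduced cycles. Their degrees are at
most $n$, so they are boundaries by Lemma \ref{acyclic}. \cqd

We fix these finitely many chains once and for all. They depend only on
$n$.

\section{The proof}

Let $\M$, $\Ls$, $\A$ and $n$ be as in Theorem \ref{main}, and keep
$s=n+2$. Let $\Z$ be the center of $\M$, and let $\Cc\subset\A$ be the
abelian von Neumann algebra generated by $\Ls$ and $\Z$. We write $l(x)$
for the left support of $x$. The letter $C$ denotes constants depending
only on $n$.

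We first make two reductions. Every $\Cc$-modular cochain
$\f\in C^k(\A,\M)$ takes its values in $\A$. This is clear for $k=0$. For
$k\ge1$ and $p\in\Ls$, the relations $x_ip=px_ip$ give
\begin{equation}\label{values}
 \f(x_1,\dots,x_k)p=\f(x_1p,\dots,x_kp)=p\f(x_1p,\dots,x_kp).
\end{equation}
So the modular complexes with coefficients in $X$ and in $\M$ coincide.
By the averaging theorem, $H^n(\A,X)\cong H^n(\A,\M)$, and it suffices to
show that every $\Cc$-modular cocycle in $C^n(\A,\M)$ is a coboundary.

Such a cocycle splits along any central projection. We may therefore
assume that we are in one of the following two cases.
\begin{enumerate}[(I)]
\item $\M$ has a normal semifinite faithful trace $\tau$. Then $\F$
denotes the set of projections of finite trace.
\item $\M$ is of type III. Then $\F$ denotes the set of $\sigma$-finite
projections.
\end{enumerate}
In both cases $\F$ is directed upwards with supremum $1$. The norm
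closure $\K$ of $\bigcup_{r\in\F}r\M r$ is a two-sided ideal of $\M$, and
$\lim_{r\in\F}\|x-rxr\|=0$ for $x\in\K$. Put $\I=\A\cap\K$.

Our first lemma is a version of the density theorem of Erdos \cite{Er}.

\begin{lem}\label{bai}
For every $r\in\F$ and $\e>0$ there is $g\in\I$ with $\|1-g\|\le1$ and
$\|r(1-g)\|\le\e$. Consequently, $\I$ satisfies the hypotheses of Lemma
\ref{ideal}.
\end{lem}

\pf Consider case (I), and put $\lambda=\e^{-2}$. Fix a finite subnest of
$\Ls$ and view the elements of $\M$ as block matrices with respect to it.
The block Cholesky factorization gives
\[
 (1+\lambda r)^{-1}=bb^*,
\]
where $b$ and $b^{-1}$ are upper triangular and the block diagonal $d$ of
$b$ is positive. Then $\|b\|\le1$, $0\le d\le1$ and
$\|rb\|^2\le(1+\lambda)^{-1}\le\e^2$. Moreover,
\[
 (b^*)^{-1}-b=\lambda rb.
\]
The strictly upper triangular part of the left hand side is $d-b$, and
its diagonal is $d^{-1}-d$. Different blocks are orthogonal in
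$L^2(\M,\tau)$, and $0\le1-d\le d^{-1}-d$. Hence
\[
 \|1-b\|_2^2\le\|d-b\|_2^2+\|d^{-1}-d\|_2^2\le\lambda^2\tau(r).
\]
Let $b_\infty$ be a $\sigma$-weak cluster point of these elements $b$ as
the finite subnest increases. Then $b_\infty\in\A$, $\|b_\infty\|\le1$
and $\|rb_\infty\|\le\e$. By lower semicontinuity, $g=1-b_\infty$ belongs
to $L^2(\M,\tau)$. So the spectral projections of $|g|$ away from zero
have finite trace, and $g\in\K$.

In case (II), let $\omega$ be a normal faithful state on $r\M r$. Choose
a countable set $\Ls_0\subset\Ls$ whose image under
$p\mapsto\omega(rpr)$ is dense in the image of $\Ls$. As $\Ls$ is totally
ordered,
\[
 \omega(r|p-q|r)=|\omega(rpr)-\omega(rqr)|,\qquad p,q\in\Ls.
\]
Thus each $pr$ with $p\in\Ls$ is a strong limit of elements $qr$ with
$q\in\Ls_0$. It follows that
\[
 g=\bigvee_{p\in\Ls}l(pr)=\bigvee_{q\in\Ls_0}l(qr)
\]
is a $\sigma$-finite projection dominating $r$. Its range is invariant
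under $\Ls$, so $g$ commutes with $\Ls$. Hence $g\in\I$ and $r(1-g)=0$.

In both cases $\|x-xg\|\le\|x-xr\|+\e\|x\|$ for $x\in\I$, which gives a
bounded right approximate identity. If $x\in\M$ and $\I x=0$, then
$\|rx\|=\|r(1-g)x\|\le\e\|x\|$ for all $r$ and $\e$. So $x=0$. \cqd

We next cut the nest into $s$ pieces. The pieces $e_t$ below are allowed
to overlap, which takes care of atoms.

\begin{lem}\label{frames}
Let $r$ be a nonzero projection of $\M$ such that $r\M r$ is finite, or
is $\sigma$-finite and of type {\rm III}. Then there are projections
$f_t\le e_t$ in $\Cc$ for $1\le t\le s$, a projection $R\ge r$ in $\M$,
and rows $u_t\in M_{1,s^2}(\M)$ such that
\begin{enumerate}[\rm(i)]
\item $f_1+\dots+f_s=1$, and $f_t\A f_{t'}=0$ for $t>t'$;
\item $e_t\M e_{t'}\subset\A$ for $t<t'$;
\item $R$ commutes with all the $f_t$;
\item the entries of $u_t$ belong to $\M e_t$, and $u_tu_t^*=R$.
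\end{enumerate}
\end{lem}

\pf Let $z$ be the central support of $r$, so that $c\mapsto cr$
identifies $\Z z$ with the center of $r\M r$. Let $E$ be a normal
conditional expectation from $r\M r$ onto its center. In the finite case
we take the center valued trace, and in the other case the expectation
preserving a normal faithful state. Define $T:\M\to\Z z$ by
$T(x)r=E(rxr)$. This map is positive, normal and $\Z$-linear, and
$T(1)=z$.

For $0<\alpha<1$ and $p\in\Ls$, let $c_\alpha(p)\in\Z$ be the spectral
projection of $T(p)$ for the interval $[0,\alpha]$. It decreases with $p$
and increases with $\alpha$. Define projections
$p_\alpha^-,p_\alpha^+\in\Cc$ by
\[
 p_\alpha^-=\bigvee_{p\in\Ls}p\,c_\alpha(p),\qquad
 1-p_\alpha^+=\bigvee_{p\in\Ls}(1-p)(1-c_\alpha(p)).
\]
Both increase with $\alpha$. Since $\Ls$ is totally ordered, each term of
the first supremum is orthogonal to each term of the second. So
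$p_\alpha^-\le p_\alpha^+$. We claim that
\begin{equation}\label{cut}
 (1-p_\alpha^+)\A p_\alpha^+=0,\qquad
 p_\alpha^+\M(1-p_\alpha^-)\subset\A,\qquad
 T(p_\alpha^-)\le\alpha z\le T(p_\alpha^+).
\end{equation}
The first relation holds because $p_\alpha^+$ is the infimum of the
$\A$-invariant projections $p\vee c_\alpha(p)$. For the second, note that
\[
 (1-p)p_\alpha^+\le c_\alpha(p)\quad\text{and}\quad
 (1-p_\alpha^-)p\le1-c_\alpha(p),\qquad p\in\Ls.
\]
As $c_\alpha(p)$ is central, $(1-p)p_\alpha^+x(1-p_\alpha^-)p=0$ for all
$x\in\M$. For the third, take $p_1\le\dots\le p_k$ in $\Ls$ and put
$c_i=c_\alpha(p_i)$, $c_0=1$, $c_{k+1}=0$. Then
\[
 \bigvee_ip_ic_i=\sum_ip_i(c_i-c_{i+1}),\qquad
 \bigvee_i(1-p_i)(1-c_i)=\sum_i(1-p_i)(c_{i-1}-c_i).
\]
The images of these projections under $T$ are at most $\alpha z$ and
$(1-\alpha)z$, respectively. The normality of $T$ now gives the claim.

Set $p_0^-=p_0^+=0$ and $p_1^+=1$, and define
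\[
 f_t=p^+_{t/s}-p^+_{(t-1)/s},\qquad e_t=p^+_{t/s}-p^-_{(t-1)/s}.
\]
Then (i) follows from \eqref{cut}. If $t<t'$ and $\alpha=(t'-1)/s$, then
$e_t\le p_\alpha^+$ and $e_{t'}\le1-p_\alpha^-$, which gives (ii). We
also have $T(e_t)\ge z/s$.

The projection $q_t=l(re_t)\le r$ is equivalent to a subprojection of
$e_t$. It dominates $re_tr$, so $E(q_t)\ge r/s$. In the finite case,
comparison of center valued traces shows that $r$ is subequivalent to the
direct sum of $s$ copies of $q_t$. In the other case, $q_t$ has full
central support in the $\sigma$-finite type III algebra $r\M r$, so
$q_t\sim r$. Finally put
\[
 R=\sum_{t=1}^sl(f_tr).
\]
This projection dominates $r$ and satisfies (iii). Each summand is
subequivalent to $r$, so $R$ is subequivalent to the direct sum of $s^2$
copies of $e_t$, for every $t$. This is (iv). \cqd

The following lemma is the main step.

\begin{lem}\label{local}
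Let $\f\in C^n(\A,\M)$ be a $\Cc$-modular cocycle with $\|\f\|\le1$, and
let $r\in\F$ be nonzero. There is $\psi_r\in C^{n-1}(\A,\M)$ with
$\|\psi_r\|\le C$ such that, for all contractions $x_1,\dots,x_n\in\A$,
\[
 \|r\,(\f-\delta\psi_r)(x_1,\dots,x_n)\,r\|\le C\max_i\|x_i-rx_ir\|.
\]
\end{lem}

\pf Take $f_t,e_t,R,u_t$ from Lemma \ref{frames}, and let $D\subset\Cc$
be the linear span of the $f_t$.

\smallskip\noindent{\it Step 1: paths.} Let
$h\in\{1,\dots,s\}^{k+1}$. A \emph{path} of length $k$ and type $h$ is a
sequence $x=(x_1,\dots,x_k)$ with $x_i\in f_{h_{i-1}}\M f_{h_i}$. A path
of length zero is just a type $(h_0)$. Put
\[
 x_{ii}=f_{h_i},\qquad x_{ij}=x_{i+1}\cdots x_j\quad(i<j).
\]
Let $x^{(i)}$ be the path of type $h^{(i)}$ obtained by deleting $x_1$ if
$i=0$, deleting $x_k$ if $i=k$, and replacing $x_i,x_{i+1}$ by their
product otherwise.

Giving a $D$-modular $k$-cochain amounts to giving, for each type $h$, a
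bounded multilinear map on the paths of type $h$ with values in
$f_{h_0}\M f_{h_k}$. (The value of a $0$-cochain $\chi$ at $(h_0)$ is
$f_{h_0}\chi$.) For cochains on $\A$, only nondecreasing types occur, by
Lemma \ref{frames}(i). If $\chi$ is a $D$-modular $(k-1)$-cochain and $x$
is a path of length $k$, then
\begin{equation}\label{cob}
 \delta\chi(x)=x_1\chi(x^{(0)})+\sum_{0<i<k}(-1)^i\chi(x^{(i)})
 +(-1)^k\chi(x^{(k)})x_k.
\end{equation}

\smallskip\noindent{\it Step 2: a pairing between simplices and paths.}
Extend $\f$ to rectangular matrices over $\A$ of compatible sizes by
\[
 \f(\xi_1,\dots,\xi_n)_{ab}=\sum_{a_1,\dots,a_{n-1}}
 \f\big((\xi_1)_{aa_1},(\xi_2)_{a_1a_2},\dots,(\xi_n)_{a_{n-1}b}\big).
\]
The cocycle identity remains valid for such matrices.

Let $x$ be a path of length $k$ and type $h$, and let
$y=[y_0,\dots,y_n]$ be a simplex. We allow two situations: either $y$ is
in $Q_k$ and $x$ is arbitrary, or $h$ is nondecreasing, $y$ is in $P_h$
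and all the $x_i$ are in $\A$. Let $j_l$ be the position of $y_l$. Put
$w_l=u_t$ if $y_l=(t,j)$, and $w_l=f_{h_j}$ if $y_l=v_j$. Define
\begin{equation}\label{pair}
 \langle y,x\rangle=x_{0j_0}w_0\;
 \f\big(w_0^*x_{j_0j_1}w_1,\dots,w_{n-1}^*x_{j_{n-1}j_n}w_n\big)\;
 w_n^*x_{j_nk},
\end{equation}
and extend linearly to $n$-chains.

The arguments of $\f$ in \eqref{pair} are matrices over $\A$. Indeed, if
$y_{l-1}$ and $y_l$ have levels $t<t'$, the entries of the $l$-th
argument lie in $e_t\M e_{t'}\subset\A$. Otherwise both points are among
the $v_j$, and the argument is a product of some of the $x_i\in\A$.

Each $x_i$ occurs exactly once in \eqref{pair}, and the rows have length
at most $s^2$. So $\langle y,x\rangle$ is multilinear in $x$, of norm at
most $C$, with values in $f_{h_0}\M f_{h_k}$. Directly from the
definition,
\begin{equation}\label{nat}
 \langle\sigma_0y,x\rangle=x_1\langle y,x^{(0)}\rangle,\quad
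 \langle\sigma_iy,x\rangle=\langle y,x^{(i)}\rangle\ \ (0<i<k),\quad
 \langle\sigma_ky,x\rangle=\langle y,x^{(k)}\rangle x_k.
\end{equation}

\smallskip\noindent{\it Step 3: boundaries almost vanish.} Let $x$ be a
path of contractions of length $k\ge1$, and put
$\e(x)=\max_i\|x_i-Rx_iR\|$. We claim that in both situations of Step 2,
every $(n+1)$-simplex $y$ satisfies
\begin{equation}\label{err}
 \|R\langle\partial y,x\rangle R\|\le C\e(x).
\end{equation}
Define $j_l$ and $w_l$ for $0\le l\le n+1$ as before. In addition put
$j_{-1}=0$, $j_{n+2}=k$ and $w_{-1}=w_{n+2}=R$. Let
\[
 \xi_l=w_{l-1}^*x_{j_{l-1}j_l}w_l,\qquad0\le l\le n+2.
\]
The expression $\xi_0\,\delta\f(\xi_1,\dots,\xi_{n+1})\,\xi_{n+2}$ is
zero. Its $l$-th term, $0\le l\le n+1$, contains the product
$\xi_l\xi_{l+1}$. If in each term we replace this product by
$w_{l-1}^*x_{j_{l-1}j_{l+1}}w_{l+1}$, we obtain exactly
$R\langle\partial y,x\rangle R$. So it suffices to bound by $\e(x)$ the
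norms of the differences
\[
 \Delta_l=w_{l-1}^*\,x_{j_{l-1}j_l}\,(1-w_lw_l^*)\,x_{j_lj_{l+1}}\,w_{l+1}.
\]
If $y_l=v_j$, then $w_lw_l^*=f_{h_j}$ and $\Delta_l=0$. Otherwise
$w_lw_l^*=R$, and there are two possibilities. If $j_{l-1}<j_{l+1}$, the
factor $1-R$ is adjacent to some $x_i$, so $\|\Delta_l\|\le\e(x)$. If
$j_{l-1}=j_{l+1}=j$, both adjacent factors equal $f_{h_j}$, which
commutes with $R$. At most one of $w_{l-1},w_{l+1}$ comes from the point
$v_j$, and the other satisfies $Rw=w$. Hence $\Delta_l=0$. This proves
\eqref{err}.

\smallskip\noindent{\it Step 4: the primitive.} Using the chains of Lemma
\ref{chains}, define $D$-modular cochains $\widetilde\f\in C^n(\M,\M)$
and $\psi\in C^{n-1}(\A,\M)$ by their values on paths of length $n$ and
$n-1$, respectively:
\[
 \widetilde\f(x)=\langle\gamma_n,x\rangle,\qquad
 \psi(x)=\langle\beta_h,x\rangle\quad(x\text{ of type }h).
\]
Both have norm at most $C$. For a path $x$ of length $n+1$ in $\M$,
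\eqref{gamma}, \eqref{cob} and \eqref{nat} give
\begin{equation}\label{one}
 \delta\widetilde\f(x)=\langle\partial\gamma_{n+1},x\rangle.
\end{equation}
For a path $x$ of length $n$ and type $h$ in $\A$, we have
$\langle[v_0,\dots,v_n],x\rangle=\f(x)$. Thus \eqref{beta}, \eqref{cob}
and \eqref{nat} give
\begin{equation}\label{two}
 (\f-\widetilde\f-\delta\psi)(x)=\langle\partial\beta_h,x\rangle.
\end{equation}

Since $R$ commutes with $D$, we can decompose arbitrary arguments $x_i$
into the blocks $f_tx_if_{t'}$ without increasing $\|x_i-Rx_iR\|$. By
\eqref{err} and \eqref{one}, the restriction of
$R\widetilde\f(\cdot)R$ to $R\M R$ is therefore a cocycle on this von
Neumann algebra. By \eqref{unif}, it equals $\delta\theta$ with
$\|\theta\|\le C$. Extend $\theta$ to $\M$ by compressing each argument
by $R$. The multilinear map $R(\widetilde\f-\delta\theta)(\cdot)R$ on
$\M^n$ has norm at most $C$ and vanishes on $(R\M R)^n$. So its value at
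contractions $x_1,\dots,x_n$ has norm at most $C\max_i\|x_i-Rx_iR\|$.

Put $\psi_r=\psi+\theta|_{\A}$. Combining the last estimate with
\eqref{err} and \eqref{two}, we get
\[
 \|R\,(\f-\delta\psi_r)(x_1,\dots,x_n)\,R\|\le C\max_i\|x_i-Rx_iR\|
\]
for contractions $x_i\in\A$. As $r\le R$, we have
$\|x_i-Rx_iR\|\le2\|x_i-rx_ir\|$, and the lemma follows. \cqd

\noindent{\it Proof of Theorem \ref{main}.} Let $\f\in C^n(\A,\M)$ be a
$\Cc$-modular cocycle with $\|\f\|\le1$. The cochains $\psi_r$ of Lemma
\ref{local} are uniformly bounded. So they have a pointwise $\sigma$-weak
limit $\psi\in C^{n-1}(\A,\M)$ along a cofinal ultrafilter on $\F$, and
$\delta\psi_r\to\delta\psi$ in the same sense.

Fix $r_0\in\F$ and contractions $x_1,\dots,x_n\in\I$. For $r\ge r_0$,
\[
 \|r_0(\f-\delta\psi_r)(x_1,\dots,x_n)r_0\|\le C\max_i\|x_i-rx_ir\|,
\]
and the right hand side tends to zero. Thus
$r_0(\f-\delta\psi)(x_1,\dots,x_n)r_0=0$. Letting $r_0$ increase to $1$,
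we see that $\f-\delta\psi$ vanishes on $\I^n$. By Lemmas \ref{ideal} and
\ref{bai} it is a coboundary, and hence so is $\f$. \cqd

\section{A generalization}

When Lemma \ref{frames} applies with $r=1$, no limit is needed. The
argument then works for arbitrary coefficients, and the ambient algebra
need not be selfadjoint. The following result does not use Theorem
\ref{KR}. All subalgebras contain the unit of $\M$.

\begin{thm}\label{restr}
Let $\N$ be a von Neumann subalgebra of $\M$ whose center is contained in
that of $\M$. Assume that $\N$ is finite, or is $\sigma$-finite and of
type {\rm III}. Let $\Ls$ be a nest in $\N$, let $\B$ be a norm closed
algebra with $\N\subset\B\subset\M$, and put
\[
 \A=\{x\in\B\ :\ (1-p)xp=0\ \text{ for all }p\in\Ls\}.
\]
Then for every unital Banach $\B$-bimodule $X$ and every $n\ge1$, the
restriction map $H^n(\B,X)\to H^n(\A,X)$ is bijective.
\end{thm}

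\pf Apply Lemma \ref{frames} in $\N$ with $r=R=1$. The projections
$c_\alpha(p)$ in its proof are central in $\M$. So the proof of
\eqref{cut} gives $f_t\A f_{t'}=0$ for $t>t'$ and $e_t\B e_{t'}\subset\A$
for $t<t'$. Since $D={\rm span}\{f_t\}$ is finite dimensional, the
averaging theorem lets us work with $D$-modular cochains on both
algebras.

The entries of $u_t$ and $u_t^*$ belong to $\B$. Hence \eqref{pair}
defines a pairing $\langle y,x\rangle_\chi\in X$ for a cochain $\chi$ on
$\A$ of any degree, where the paths are now taken in $\B$ or $\A$. As
$R=1$, all the differences $\Delta_l$ in Step 3 vanish, and that
computation gives
\[
 \langle\partial y,x\rangle_\chi=\langle y,x\rangle_{\delta\chi}.
\]
For $\chi$ of degree $k\le n+1$, define a cochain on $\B$ by
$\widetilde\chi(x)=\langle\gamma_k,x\rangle_\chi$. By \eqref{gamma} and
\eqref{nat}, $\delta\widetilde\chi=\widetilde{\delta\chi}$ for $k\le n$.
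If $\f$ is an $n$-cocycle on $\A$, then $\widetilde\f$ is a cocycle on
$\B$, and \eqref{two} becomes $\f=\widetilde\f|_\A+\delta\psi$. This
proves surjectivity.

For injectivity, let $\f$ be an $n$-cocycle on $\B$ with
$\f|_\A=\delta\chi$. Then $\widetilde{\f|_\A}=\delta\widetilde\chi$, so
it suffices to show that $\f-\widetilde{\f|_\A}$ is a coboundary on $\B$.
For an arbitrary type $h=(h_0,\dots,h_k)$, let $P'_h$ be the set
$Q_k\cup\{v_0,\dots,v_k\}$ ordered first by position and, within position
$j$, by
\[
 v_j<(1,j)<\dots<(s,j).
\]
This order extends that of $Q_k$ and is preserved by the maps $\sigma_i$.
It is total, so $P'_h$ is acyclic. As in Lemma \ref{chains}, we find
chains $\beta'_h\in C_{k+1}(P'_h)$ satisfying \eqref{beta} with the same
$\gamma_k$. Since $\f$ is defined on all of $\B$, formula \eqref{pair}
makes sense for all $n$-simplices of $P'_h$ and all paths in $\B$, and it
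vanishes on boundaries as before. With
$\psi'(x)=\langle\beta'_h,x\rangle_\f$, the derivation of \eqref{two} now
gives $\f-\widetilde{\f|_\A}=\delta\psi'$. \cqd

Taking $\N=\B=X=\M$ and using \eqref{values}, we obtain the isomorphism
$H^n(\A,\A)\cong H^n(\M,\M)$ announced in the introduction. Iterating
Theorem \ref{restr} gives an analogue of the result of \cite{GHL} on
tensor products of nest algebras.

\begin{cor}
Let $\M=\N_1\overline\otimes\cdots\overline\otimes\N_k$, where each
$\N_i$ is finite, or is $\sigma$-finite and of type {\rm III}. Let
$\Ls_i$ be a nest in $\N_i$, and let $\A$ be the algebra of all
$x\in\M$ such that $(1-p)xp=0$ for every
$p\in\Ls_1\cup\dots\cup\Ls_k$. Then $H^n(\A,\A)=0$ for all $n\ge1$.
\end{cor}

\pf Let $\B_i$ be the algebra defined in the same way by the first $i$
nests, so that $\B_0=\M$ and $\B_k=\A$. We have $\N_i\subset\B_{i-1}$.
Hence Theorem \ref{restr} gives $H^n(\B_i,\M)\cong H^n(\B_{i-1},\M)$, and
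$H^n(\A,\M)=0$ by Theorem \ref{KR}. The $k$ nests generate an abelian von
Neumann subalgebra of $\A$. Averaging over it and using \eqref{values},
we get $H^n(\A,\A)\cong H^n(\A,\M)=0$. \cqd

\end{document}
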